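\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\II}{\mathrm{II}}
\newtheorem{theorem}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform Gradient Bounds and Convergence in a Cylinder]
{A Short Proof of Uniform Gradient Bounds and Convergence for Mean Curvature Flows in a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graphs which move by $V=H+A$ in a cylinder $\Omega\times\R$ and meet its wall at a
prescribed angle $\theta(x)$. Gao, Lou and Xu bounded the gradient uniformly in time in three
situations: $\Omega$ is planar and sufficiently curved; $\Omega$ is strictly convex and
$\cos\theta$ is small; $\Omega$ is arbitrary and $|A|$ is large. They deduced that the graph
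approaches a translating solution whose speed has the sign of
$A|\Omega|+\int_{\partial\Omega}\cos\theta\,d\sigma$. We give a short proof of both theorems.
All three gradient bounds come from the evolution equation of the unit normal and a single
identity on the boundary. The three kinds of asymptotic behavior come from one compactness
argument.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\Omega\subset\R^n$ $(n\geq2)$ is a bounded domain with $C^3$ boundary,
$0\in\Omega$, and $\gamma$ is the inner unit normal of $\partial\Omega$. We fix $A\in\R$ and a
function $\theta\in C^2(\Ob)$ with values in $(0,\pi)$, and we put
$S_0:=\max_{\Ob}|\cos\theta|<1$. We are concerned with hypersurfaces
$\Gamma_t\subset\Ob\times\R$ which obey
\begin{equation}\label{MCF}
V=H+A\ \mbox{ on }\Gamma_t,\qquad \nu\cdot\gamma=\cos\theta\ \mbox{ on }\partial\Gamma_t .
\end{equation}
Here $\nu$ is the upward unit normal, $V$ is the normal velocity, and $H=-\operatorname{div}\nu$.
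Vectors in $\R^n$ are regarded as horizontal vectors in $\R^{n+1}$. For the graph of a function
$u(\cdot,t)$ we have
\[
v:=\sqrt{1+|Du|^2},\qquad \nu=\frac{(-Du,1)}{v},\qquad V=\frac{u_t}{v}.
\]
With $a^{ij}(p):=\delta_{ij}-p_ip_j/(1+|p|^2)$ and summation over repeated indices, \eqref{MCF}
becomes
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t=a^{ij}(Du)D_{ij}u+Av & \mbox{in }\Omega\times(0,T),\\[2pt]
\partial_\gamma u=-v\cos\theta & \mbox{on }\partial\Omega\times[0,T).
\end{array}\right.
\end{equation}
The initial value $u_0=u(\cdot,0)$ is a function in $C^{2+\alpha}(\Ob)$, $0<\alpha<1$, which
satisfies the boundary condition. For example, one may take $u_0=0$ and
$\partial_\gamma u_0=-\cot\theta$ on $\partial\Omega$. A \emph{classical solution} is a solution
in $C^{2,1}(\Ob\times[0,T))$. By interior regularity it is smooth in $\Omega\times(0,T)$.

For $A=0$, Huisken \cite{Hui89} proved convergence when $\theta\equiv\pi/2$, and Altschuler and
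Wu \cite{AW} proved convergence to a translating solution over strictly convex planar domains,
under a bound for $D\theta$ by the curvature. Guan \cite{Guan} obtained global existence in every
dimension, with gradient bounds that in general depend on time. Ma, Wang and Wei \cite{MWW} found
time-independent bounds for the Neumann problem over strictly convex domains, and Gao, Ma, Wang
and Weng \cite{GMWW} did so for contact angles close to $\pi/2$. Casteras, Heinonen, Holopainen
and de Lira \cite{CHHL} obtained such bounds over any smooth domain on which a translating
solution is already known to exist.

For forced flows, Jang \cite{Jang} treated non-convex domains under a coercivity condition on the
force, for a family of boundary conditions that excludes the contact angle. The problem \eqref{P}
was studied by Gao, Lou and Xu \cite{GLX}, and Theorems \ref{thm:est} and \ref{thm:asy} below are
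theirs. Recently S.~Gao and L.~Ma \cite{GM} extended the case of a large force to smooth
non-constant forces, by a more geometric argument.

Our aim is a short proof of the two theorems of \cite{GLX} in all their cases. As usual in this
subject, \emph{strictly convex} means that all principal curvatures of $\partial\Omega$ are
positive.

\begin{theorem}[{\bf Uniform-in-time gradient bound}]\label{thm:est}
Every classical solution of \eqref{P} on $[0,T)$, $0<T\leq\infty$, satisfies
\begin{equation}\label{C1}
|u_t|\leq C_1:=\max_{\Ob}\Big|a^{ij}(Du_0)D_{ij}u_0+A\sqrt{1+|Du_0|^2}\Big| .
\end{equation}
Suppose in addition that we are in one of the following cases:
\begin{itemize}
\item[(i)] $n=2$, and the curvature $\kappa$ of $\partial\Omega$ is everywhere larger than
$|A|+\|D\theta\|_{C(\Ob)}$;
\item[(ii)] $\Omega$ is strictly convex and $\|\cos\theta\|_{C^2(\Ob)}\leq\delta_0$, where
$\delta_0>0$ is a small constant depending only on $\Omega$;
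\item[(iii)] $|A|\geq A_0$, where $A_0$ is a large constant depending only on $\Omega$ and
$\theta$.
\end{itemize}
Then $|Du|\leq C_2$ on $\Ob\times[0,T)$, where $C_2$ depends only on $\Omega$, $\theta$, $A$ and
$u_0$.
\end{theorem}

The long-time behavior is governed by the number
\[
I:=A|\Omega|+\int_{\partial\Omega}\cos\theta\,d\sigma .
\]

\begin{theorem}[{\bf Trichotomy of the asymptotic behavior}]\label{thm:asy}
In each of the cases of Theorem \ref{thm:est}, the problem \eqref{P} has a solution of the form
$\Phi(x)+ct$ with $\Phi\in C^2(\Ob)$. The speed $c$ is unique, and $\Phi$ is unique up to an
additive constant. Every solution $u$ extends to all $t\geq0$, and there is $h\in\R$ such that
\[
u(\cdot,t)-ct\to\Phi+h\quad\mbox{in }C^2(\Ob)\quad\mbox{as }t\to\infty .
\]
Moreover:
\begin{itemize}
\item[(i)] if $I=0$, then $c=0$, so the limit is stationary;
\item[(ii)] if $I>0$, then $c>0$;
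\item[(iii)] if $I<0$, then $c<0$.
\end{itemize}
\end{theorem}

\begin{Rem}\rm
In \cite{GLX}, cases (i) and (iii) of Theorem \ref{thm:est} are proved by two separate long
computations in adapted coordinates, and (ii) needs a third one, modeled on \cite{MWW}. We
simplify this in two ways.

(a) At the boundary we differentiate the angle condition once, in a direction $X$ tangent to
$\partial\Gamma_t$ which is chosen so that $\nabla\log v$ has a closed form
(Lemma \ref{lem:bdry}). This one formula serves all three cases.

(b) In the interior we apply the maximum principle to a function which is \emph{affine} in $\nu$,
rather than to a logarithm. No third derivatives of $u$ have to be estimated, and the first order
conditions at the maximum are never substituted. The resulting Lemma \ref{lem:max} reduces both
(ii) and (iii) to the choice of a weight $\psi(x)$. It also shows that $\delta_0$ and $A_0$ do not
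depend on $u_0$, and that $\delta_0$ does not depend on $A$.

For Theorem \ref{thm:asy} we need no Lyapunov functional, no uniqueness theorem for entire
solutions, and no distinction between bounded and unbounded solutions.
\end{Rem}

\begin{Rem}\rm
Several ingredients are taken from earlier work. The correction of $v$ in \eqref{Q} is the
classical one for capillary problems \cite{Kor,Guan}. It is combined with the evolution equation
of $\nu$ in \cite{Zhou,CHHL,GM}. The closest of these papers is \cite{GM}, where a large force is
exploited, as it is here, by bounding the second fundamental form from below by $|H|$. For case
(iii) taken alone, our gain over \cite{GM} is a shorter computation rather than a new mechanism.
A convex weight is used in \cite{MWW,GMWW}. Eliminating the normal second derivative by the
equation when $n=2$ is the idea of \cite{AW}, as is the use of time translates and the strong
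maximum principle to prove convergence. The conormal component of our boundary identity is a form
of the Robin condition for Jacobi fields on capillary surfaces (cf.\ \cite{RS}).
\end{Rem}

In Section 2 we deduce Theorem \ref{thm:asy} from Theorem \ref{thm:est}. In Section 3 we prove
Theorem \ref{thm:est}.

\section{Asymptotic Behavior of the Solutions to \eqref{P}}

\subsection{Comparison and regularity}

The first lemma is the usual comparison principle. It does not depend on Theorem \ref{thm:est}.

\begin{Lem}\label{lem:comp}
Let $u_1,u_2\in C^{2,1}(\Ob\times[t_0,t_1])$ satisfy the boundary condition in \eqref{P}. Suppose
that $u_1$ is a subsolution and $u_2$ is a supersolution of the equation. Then
$m(t):=\max_{\Ob}(u_1-u_2)(\cdot,t)$ is nonincreasing. If $m(t_1)=m(t_0)$, then $u_1-u_2$ is
constant on $\Ob\times[t_0,t_1]$.
\end{Lem}

\begin{proof}
By the mean value theorem, $w:=u_1-u_2$ satisfies
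\[
w_t\leq a^{ij}(Du_1)D_{ij}w+g^iD_iw\ \mbox{ in }\Omega,\qquad
(\gamma+q\cos\theta)\cdot Dw=0\ \mbox{ on }\partial\Omega,
\]
with bounded $g^i$ and $|q|\leq1$. Since $(\gamma+q\cos\theta)\cdot\gamma\geq1-S_0>0$, we have
$\partial_\gamma w=0$ at any boundary maximum of $w(\cdot,t)$. By the strong maximum principle and
Hopf's lemma \cite[Chapter 3]{PW}, if the maximum of $w$ over $\Ob\times[s,t]$ is attained at the
time $t>s$, then $w$ is constant on that set. Both assertions follow.
\end{proof}

Like \cite{AW,GLX}, we use the standard local existence theorem, H\"older gradient estimate and
Schauder estimate for uniformly parabolic equations with oblique boundary conditions
\cite[Chapters IV, VIII and XIII]{Lie}. For \eqref{P} they give the following statement.

\smallskip
\noindent{\bf (S)} \emph{For each $u_0$ there is a classical solution on a maximal interval
$[0,T)$. If $Du$ and $u_t$ are bounded on $\Ob\times[0,T)$, then $T=\infty$ and, for some
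$\beta\in(0,1)$,}
\[
\sup_{s\geq1}\|u-u(0,s)\|_{C^{2+\beta,1+\beta/2}(\Ob\times[s,s+1])}<\infty .
\]

\subsection{Global solutions converge to translating solutions}

\begin{Lem}\label{lem:conv}
Let $u$ be a classical solution on $[0,\infty)$ with $Du$ and $u_t$ bounded. Then there are a
solution $\Phi(x)+ct$ of \eqref{P} and $h\in\R$ such that $u(\cdot,t)-ct\to\Phi+h$ in $C^2(\Ob)$.
\end{Lem}

\begin{proof}
By {\bf (S)} there are integers $k_j\to\infty$ such that $u(x,t+k_j)-u(0,k_j)$ converges in
$C^{2,1}_{loc}(\Ob\times[0,\infty))$ to a solution $U$ of \eqref{P}. Fix $s>0$. The function
$t\mapsto\max_x[u(x,t+s)-u(x,t)]$ is bounded, and it is nonincreasing by Lemma \ref{lem:comp}. So
it has a limit $\ell(s)$, and
\[
\max_x\,[U(x,t+s)-U(x,t)]=\ell(s)\quad\mbox{for every }t\geq0 .
\]
The second part of Lemma \ref{lem:comp} gives $U(x,t+s)-U(x,t)\equiv\ell(s)$. Dividing by $s$ and
letting $s\to0$, we see that $U_t$ is a constant $c$. Thus $U=\Phi(x)+ct$.

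Now let $w:=u-\Phi-ct$. By Lemma \ref{lem:comp} the intervals
$[\min w(\cdot,t),\max w(\cdot,t)]$ are nested. Their lengths tend to zero along $t=k_j$, so they
shrink to a point $h$. Hence $w(\cdot,t)\to h$ uniformly. By {\bf (S)} and the Arzel\`a--Ascoli
theorem the convergence holds in $C^2(\Ob)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asy}}

By Theorem \ref{thm:est} and {\bf (S)}, every solution extends to a global one, to which Lemma
\ref{lem:conv} applies. If $\Phi+ct$ and $\tilde\Phi+\tilde ct$ both solve \eqref{P}, then their
difference is bounded by Lemma \ref{lem:comp}, so $c=\tilde c$. The difference is then independent
of $t$, and the same lemma shows that it is constant. Finally, $\Phi$ satisfies
\[
\frac{c}{\sqrt{1+|D\Phi|^2}}=\operatorname{div}\frac{D\Phi}{\sqrt{1+|D\Phi|^2}}+A .
\]
The divergence theorem and the boundary condition give
$c\int_\Omega(1+|D\Phi|^2)^{-1/2}dx=I$. So $c$ has the sign of $I$. \qed

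\section{A priori Bounds}

Let $u$ be a classical solution on $[0,T)$. We fix $T'<T$ and work on $\Ob\times[0,T']$. None of
the bounds will depend on $T'$. Lemma \ref{lem:ut} and Theorems \ref{thm:planar},
\ref{thm:convex} and \ref{thm:general} together prove Theorem \ref{thm:est}.

\subsection{A priori bound for $u_t$}

\begin{Lem}\label{lem:ut}
The bound \eqref{C1} holds. Consequently
\begin{equation}\label{H}
|H+A|\leq C_1/v\quad\mbox{on }\Ob\times[0,T).
\end{equation}
\end{Lem}

\begin{proof}
The functions $u_0+C_1t$ and $u_0-C_1t$ are a supersolution and a subsolution, and both satisfy
the boundary condition. So $|u(\cdot,s)-u_0|\leq C_1s$ by Lemma \ref{lem:comp}. Applying that
lemma to $u(\cdot,\cdot+s)$ and $u$, we get $|u(\cdot,t+s)-u(\cdot,t)|\leq C_1s$. This proves
\eqref{C1}, and \eqref{H} follows because $H+A=u_t/v$.
\end{proof}

\subsection{Two identities for the unit normal}

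Let $e$ be the upward unit vector of $\R^{n+1}$, so that $\nu\cdot e=1/v$. We regard functions on
$\Ob$ as functions on $\Gamma_t$. The derivative of $f$ along a tangent vector $Y$ of $\Gamma_t$
is then $\nabla_Yf=Y\cdot Df$. The Weingarten map $BY:=\nabla_Y\nu$ is a symmetric endomorphism of
the tangent space, with trace $-H$. Norms of matrices are Hilbert--Schmidt norms, so
$|B|^2\geq H^2/n$. Define
\[
Lf:=f_t-a^{ij}(Du)D_{ij}f+A\,\nu\cdot Df .
\]
This operator obeys the product rule $L(fg)=fLg+gLf-2\nabla f\cdot\nabla g$. The first identity is
well known.

\begin{Lem}\label{lem:int}
$L\nu=|B|^2\nu$ in $\Omega\times(0,T)$.
\end{Lem}

\begin{proof}
The time derivative along the normal trajectories is $\partial_t^\perp f=f_t+V\nu\cdot Df$, and
the Laplacian of $\Gamma_t$ is $\Delta f=a^{ij}D_{ij}f+H\nu\cdot Df$. Since $V-H=A$, we have
$L=\partial_t^\perp-\Delta$. Now subtract the classical formulas
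$\partial_t^\perp\nu=-\nabla V=-\nabla H$ and $\Delta\nu=-\nabla H-|B|^2\nu$.
\end{proof}

At a point of $\partial\Gamma_t$, the angle condition allows us to write
\begin{equation}\label{tau}
\nu=\gamma\cos\theta+\tau+e/v,\qquad \tau\mbox{ tangent to }\partial\Omega,\qquad
|\tau|^2=\sin^2\theta-v^{-2}.
\end{equation}
Let $\II(\tau,\tau):=-\tau\cdot D_\tau\gamma$ be the second fundamental form of $\partial\Omega$,
which is positive for a ball. Put
\[
\xi:=\gamma-\nu\cos\theta,\qquad X:=\tau-v|\tau|^2e,\qquad
b:=\II(\tau,\tau)+D_\tau\cos\theta .
\]
The vector $\xi$ is tangent to $\Gamma_t$ and points inward, since
$\xi\cdot\gamma=|\xi|^2=\sin^2\theta$. The vector $X$ is orthogonal to $\nu$ and to $\gamma$. So
it is tangent to $\partial\Gamma_t$ and orthogonal to $\xi$.

\begin{Lem}\label{lem:bdry}
On $\partial\Gamma_t$ we have $BX\cdot\xi=b$ and
\[
\sin^2\theta\;\nabla\log v=B(X+\xi\cos\theta).
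\]
In particular,
\begin{align}
\sin^2\theta\;\nabla_\xi\log v&=b+(B\xi\cdot\xi)\cos\theta,\label{conormal}\\
\sin^2\theta\;\nabla_X\log v&=BX\cdot X+b\cos\theta.\label{tangential}
\end{align}
\end{Lem}

\begin{proof}
Differentiate $\nu\cdot\gamma=\cos\theta$ along $X$, whose horizontal part is $\tau$. This gives
$BX\cdot\gamma+\nu\cdot D_\tau\gamma=D_\tau\cos\theta$. Here $BX\cdot\gamma=BX\cdot\xi$. Also
$\nu\cdot D_\tau\gamma=-\II(\tau,\tau)$, because $D_\tau\gamma$ is tangent to $\partial\Omega$.
Hence $BX\cdot\xi=b$. Next, \eqref{tau} gives $X+\xi\cos\theta=(\nu-ve)\sin^2\theta$, and for
every tangent vector $Y$,
\[
\nabla_Y\log v=-v\,\nabla_Y(\nu\cdot e)=BY\cdot(\nu-ve).
\]
The remaining formulas follow from the symmetry of $B$.
\end{proof}

The only uncontrolled term in \eqref{conormal} is $B\xi\cdot\xi$. For $n=2$ we recover it from the
trace of $B$. For general $n$ we cancel it by a weight.

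\subsection{Uniform $|Du|$-bounds over convex planar domains}

\begin{Thm}\label{thm:planar}
Let $n=2$, and suppose that $\kappa-|A|-|D\theta|\geq\delta_1>0$ on $\partial\Omega$. Then
\[
v\leq\max\Big\{\max_{\Ob}v(\cdot,0),\ \frac{\max\kappa+C_1}{(1-S_0^2)\,\delta_1}\Big\}.
\]
\end{Thm}

\begin{proof}
By Lemma \ref{lem:int}, $L(1/v)=|B|^2/v\geq0$. So $v$ attains its maximum over $\Ob\times[0,T']$
at $t=0$ or over $\partial\Omega$. Consider a maximum point of the second kind. We claim that at
this point
\begin{equation}\label{bH}
b\leq|H|\sin^2\theta .
\end{equation}
We may assume that $b>0$, so that $\tau\neq0$ and $X\neq0$. Since $\nabla_Xv=0$,
\eqref{tangential} gives $BX\cdot X=-b\cos\theta$. Taking the trace of $B$ in the orthogonal basis
$\xi,X$, we find
\[
\frac{B\xi\cdot\xi}{\sin^2\theta}=-H+\frac{b\cos\theta}{|X|^2}.
\]
Since $\nabla_\xi v\leq0$, \eqref{conormal} now gives
\[
0\geq b-H\sin^2\theta\cos\theta+\frac{b\sin^2\theta\cos^2\theta}{|X|^2}
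\geq b-|H|\sin^2\theta,
\]
which proves the claim.

By \eqref{tau}, $b\geq\kappa(\sin^2\theta-v^{-2})-|D\theta|\sin^2\theta$. Combining this with
\eqref{bH} and \eqref{H}, we obtain
\[
(1-S_0^2)\,\delta_1\leq(\kappa-|A|-|D\theta|)\sin^2\theta
\leq\frac{\kappa}{v^2}+\frac{C_1}{v}\leq\frac{\kappa+C_1}{v}. \qedhere
\]
\end{proof}

\subsection{A weighted gradient function}

Fix $d\in C^3(\Ob)$ with $d\geq0$ and $|Dd|\leq1$ which equals the distance to $\partial\Omega$
near $\partial\Omega$. Given $\psi\in C^2(\Ob)$ with $\psi\geq1$, set
\begin{equation}\label{Q}
z:=\cos\theta\,Dd,\qquad Z:=\psi z,\qquad Q:=v\,\psi\,(1-\nu\cdot z).
\end{equation}
Let $(x_0,t_0)$ be a maximum point of $Q$ over $\Ob\times[0,T']$. Since $|z|\leq S_0$,
\begin{equation}\label{reduce}
v\leq\frac{2\max\psi}{1-S_0}\,v(x_0,t_0)\quad\mbox{on }\Ob\times[0,T'].
\end{equation}
So it is enough to bound $v(x_0,t_0)$. If $t_0=0$, it is bounded in terms of $u_0$.

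\begin{Lem}\label{lem:max}
Suppose that $t_0>0$. Then at $(x_0,t_0)$,
\begin{align}
\sin^2\theta\;\xi\cdot D\log\psi+\II(\tau,\tau)&\leq2|Dz|
&&\mbox{if }x_0\in\partial\Omega,\label{maxb}\\
\frac{A^2}{4n}-L\psi-|LZ|-2|DZ|^2&\leq\frac{C_1^2}{v^2}
&&\mbox{if }x_0\in\Omega.\label{maxi}
\end{align}
\end{Lem}

\begin{proof}
Let $x_0\in\partial\Omega$. There $z=\gamma\cos\theta$, so $1-\nu\cdot z=\sin^2\theta$ and
\[
\sin^2\theta\;\nabla_\xi\log(1-\nu\cdot z)=-(B\xi\cdot\xi)\cos\theta-\nu\cdot\nabla_\xi z .
\]
When we add \eqref{conormal}, the terms containing $B$ cancel:
\[
0\geq\sin^2\theta\;\nabla_\xi\log Q=\sin^2\theta\;\xi\cdot D\log\psi+b-\nu\cdot\nabla_\xi z .
\]
This gives \eqref{maxb}, because $b=\II(\tau,\tau)+\gamma\cdot D_\tau z$ and $|\tau|,|\xi|\leq1$.

Let $x_0\in\Omega$, and put $K:=Q(x_0,t_0)$. The function
\[
F:=\frac{Q-K}{v}=\psi-\nu\cdot(Z+Ke)
\]
is nonpositive on $\Ob\times[0,T']$ and vanishes at $(x_0,t_0)$. At that point, therefore,
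$LF\geq0$ and $\nu\cdot(Z+Ke)=\psi\geq1$. By Lemma \ref{lem:int} and the product rule,
\begin{align*}
0\leq LF&=L\psi-\psi|B|^2-\nu\cdot LZ+2\nabla\nu^k\cdot\nabla Z^k\\
&\leq L\psi-|B|^2+|LZ|+2|B||DZ|\\
&\leq L\psi-\tfrac12|B|^2+|LZ|+2|DZ|^2 .
\end{align*}
By \eqref{H}, $n|B|^2\geq H^2\geq\frac12A^2-C_1^2/v^2$, and \eqref{maxi} follows.
\end{proof}

\subsection{Uniform $|Du|$-bounds over strictly convex domains}

\begin{Thm}\label{thm:convex}
Let $\Omega$ be strictly convex. There is $\delta_0=\delta_0(\Omega)>0$ such that, if
$\|\cos\theta\|_{C^2(\Ob)}\leq\delta_0$, then for every $A\in\R$,
\[
v\leq C(\Omega)\big(C_1+\max_{\Ob}v(\cdot,0)\big).
\]
\end{Thm}

\begin{proof}
Let $\kappa_0>0$ be the least principal curvature of $\partial\Omega$, and let
$R:=\max_{\Ob}|x|$. Take
\[
\psi:=1+\varepsilon|x|^2,\qquad
\varepsilon:=\min\Big\{\frac{\kappa_0}{8R},\ \frac1{8nR^2}\Big\}.
\]
Since the trace of $(a^{ij})$ is at least $n-1\geq1$, we have
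\[
|D\log\psi|\leq2\varepsilon R\leq\kappa_0/4,\qquad
L\psi\leq-2\varepsilon+2\varepsilon R|A| .
\]
There is $C=C(\Omega)$ such that, whenever $\|\cos\theta\|_{C^2}\leq\delta_0\leq1/2$,
\[
2|Dz|\leq C\delta_0,\qquad |LZ|+2|DZ|^2\leq C\delta_0(1+|A|).
\]
Put $\mu:=2\varepsilon R+C\delta_0$. Since $n(2\varepsilon R)^2\leq\varepsilon/2$, we can fix
$\delta_0\in(0,1/2]$ so small that $C\delta_0\leq\kappa_0/4$ and
$C\delta_0+n\mu^2\leq\varepsilon$.

Let $t_0>0$. If $x_0\in\partial\Omega$, then \eqref{maxb} and \eqref{tau} give
$\kappa_0(\frac34-v^{-2})\leq\kappa_0/2$, that is, $v(x_0,t_0)\leq2$. If $x_0\in\Omega$, then
\eqref{maxi} gives
\[
\frac{C_1^2}{v^2}\geq\frac{A^2}{4n}-\mu|A|+2\varepsilon-C\delta_0
\geq2\varepsilon-C\delta_0-n\mu^2\geq\varepsilon ,
\]
that is, $v(x_0,t_0)\leq C_1/\sqrt\varepsilon$. Now apply \eqref{reduce}.
\end{proof}

\subsection{Uniform $|Du|$-bounds over general domains}

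\begin{Thm}\label{thm:general}
There is $A_0=A_0(\Omega,\theta)$ such that, if $|A|\geq A_0$, then
\[
v\leq C(\Omega,\theta)\big(C_1+\max_{\Ob}v(\cdot,0)\big).
\]
\end{Thm}

\begin{proof}
Take $\psi:=1+\lambda d$, where $\lambda>0$ is fixed so that
\[
\lambda(1-S_0^2)^2>\max_{\partial\Omega}\big(|\II|+2|Dz|\big).
\]
On $\partial\Omega$ we have $\xi\cdot D\log\psi=\lambda\sin^2\theta$, so \eqref{maxb} cannot hold.
Hence, if $t_0>0$, then $x_0\in\Omega$. Since $\psi$ and $Z$ depend only on $\Omega$ and $\theta$,
there is $C=C(\Omega,\theta)$ with
\[
L\psi+|LZ|+2|DZ|^2\leq C(1+|A|).
\]
Choose $A_0$ so that $A^2/(4n)-C(1+|A|)\geq1$ whenever $|A|\geq A_0$. Then \eqref{maxi} gives
$v(x_0,t_0)\leq C_1$, and \eqref{reduce} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} S.~J. Altschuler and L.~F. Wu, \emph{Translating surfaces of the non-parametric mean
curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations {\bf 2}
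(1994), 101--111.

\bibitem{CHHL} J.-B. Casteras, E. Heinonen, I. Holopainen and J.~H. de Lira, \emph{Non-parametric
mean curvature flow with prescribed contact angle in Riemannian products}, arXiv:2007.03928.

\bibitem{GM} S. Gao and L. Ma, \emph{Non-parametric mean curvature flow with extra force and
contact angle}, arXiv:2612.41897.

\bibitem{GLX} Z. Gao, B. Lou and J. Xu, \emph{Uniform gradient bounds and convergence of mean
curvature flows in a cylinder}, arXiv:2210.16475.

\bibitem{GMWW} Z. Gao, X. Ma, P. Wang and L. Weng, \emph{Nonparametric mean curvature flow with
nearly vertical contact angle condition}, J. Math. Study {\bf 54} (2021), 28--55.

\bibitem{Guan} B. Guan, \emph{Mean curvature motion of nonparametric hypersurfaces with contact
angle condition}, in: Elliptic and Parabolic Methods in Geometry (Minneapolis, MN, 1994),
A K Peters, 1996, 47--56.

\bibitem{Hui89} G. Huisken, \emph{Non-parametric mean curvature evolution with boundary
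conditions}, J. Differential Equations {\bf 77} (1989), 369--378.

\bibitem{Jang} J. Jang, \emph{Capillary-type boundary value problems of mean curvature flows with
force and transport terms on a bounded domain}, arXiv:2112.02715.

\bibitem{Kor} N.~J. Korevaar, \emph{Maximum principle gradient estimates for the capillary
problem}, Comm. Partial Differential Equations {\bf 13} (1988), 1--31.

\bibitem{Lie} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World
Scientific, 1996.

\bibitem{MWW} X. Ma, P. Wang and W. Wei, \emph{Constant mean curvature surfaces and mean curvature
flow with non-zero Neumann boundary conditions on strictly convex domains}, J. Funct. Anal.
{\bf 274} (2018), 252--277.

\bibitem{PW} M.~H. Protter and H.~F. Weinberger, \emph{Maximum Principles in Differential
Equations}, Prentice-Hall, 1967.

\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J.
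Math. {\bf 178} (1997), 345--361.

\bibitem{Zhou} H. Zhou, \emph{Nonparametric mean curvature type flows of graphs with contact angle
conditions}, arXiv:1702.02449.

\end{thebibliography}

\end{document}
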